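# A short proof that solid digraphs are compactified by their ends and limit edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürger and Melcher proved that the space $|D|$ formed by a digraph $D$, its ends and its limit edges is compact if and only if $D$ is solid. We give a short self-contained proof for digraphs of arbitrary cardinality. The edges and limit edges, together with the diagonal, form a closed relation $K$ on the space of vertices and ends, and $|D|$ is a continuous image of $K\times[0,1]$. This reduces the theorem to the fact that every direction comes from a ray, of which we also give a short proof. We then derive the inverse limit theorem of Bürger and Melcher and their two applications.

## 1. Introduction

A digraph $D$ is *solid* if $D-X$ has only finitely many strong components for every finite vertex set $X$. We give a simpler proof of the following theorem. The space $|D|$ is defined in Section 2.

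**Theorem 1** (Bürger and Melcher [3, Theorem 1]). *The space $|D|$ is compact if and only if $D$ is solid.*

### Previous work

Diestel [4] proved the undirected analogue using ultrafilters and the correspondence between ends and directions of Diestel and Kühn [5]. For that correspondence in terms of havens, see also [9].

The only proof of Theorem 1 that I know is the original one. Given an open cover, it defines bad strong components and bad bundles of edges, and chooses among them consistently with an ultrafilter. It then treats separately an end, a limit edge between ends, and a limit edge between a vertex and an end. To obtain these objects it invokes the two main theorems of the preceding paper: vertex-directions correspond to ends [2, Theorem 2], and edge-directions correspond to limit edges [2, Theorem 3].

Bowler and Reich [1, Section 3] gave a direct proof of the first correspondence in the more general setting of connectoids. They also characterised the connectoids that can be compactified. As they point out, connectoids do not represent limit edges.

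### What is new

All the theorems below are due to Bürger and Melcher. The contribution is the proof, which makes two simplifications.

1. **Edges need no compactness argument of their own.** The definition of a limit edge says that it lies in the closure of the edge relation. So once the space of vertices and ends is compact, $|D|$ is a continuous image of a compact space. This eliminates bundles, bad sets, edge-directions, the edge-direction theorem and the distinction between types of limit edges. Treating the edges of a graph as points of a compact space is familiar from profinite graphs [8].

2. **The remaining direction theorem has a short proof** (Lemma 2). Our dichotomy is a simplified form of that in [1], and the closed-walk observation in Case A occurs there too. In each of its two cases, the proof in [1] constructs a sequence of finite connected sets subject to nesting conditions, and then a necklace by a further recursion. We use single vertices and a maximal disjoint family. Both cases yield a convergent sequence of vertices, and one greedy walk then gives the ray (compare [1, Proposition 2.2]).

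The whole proof of Theorem 1 is in Sections 3 and 4. It uses the ultrafilter characterisation of compactness and elementary topology, and no result from infinite graph theory. Sections 5 and 6, which are not needed for Theorem 1, derive the other three principal results of [3].

## 2. The space $|D|$

Let $D=(V,E)$ be a nonempty digraph. As in [3], there are no loops or parallel edges, but opposite edges are allowed. Walks, paths, cycles and rays are directed. A *component* is the vertex set of a strong component. **The letters $X,Y,Z$ always denote finite subsets of $V$.**

A ray is *solid* if, for every $X$, it has a tail in a component of $D-X$. Two solid rays are equivalent if these components agree for every $X$. The equivalence classes are the *ends*. We write $C(X,\omega)$ for the component of $D-X$ determined by the end $\omega$.

Let $S$ be the set of all vertices and ends. Each $X$ partitions $S$ into *$X$-cells*:

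- the singletons $\{x\}$ with $x\in X$;
- the sets $C\cup\{\omega: C(X,\omega)=C\}$, where $C$ is a component of $D-X$.

Write $[p]_X$ for the $X$-cell containing $p$. Enlarging $X$ refines the partition. Call $X$ *adapted* to a finite set $F\subseteq S$ if it contains $F\cap V$ and the points of $F$ lie in distinct $X$-cells. Every sufficiently large $X$ is adapted to $F$.

Let $E^*$ be the set of ordered pairs $pq$ of distinct points of $S$ such that
$$
\text{for every } X,\ \ D \text{ has an edge from } [p]_X \text{ to } [q]_X. \tag{1}
$$
For two vertices, (1) says that $pq\in E$. The other members of $E^*$ are the *limit edges*. This agrees with the definition in [3], because by refinement it suffices to check (1) for $X$ adapted to $\{p,q\}$.

The set $|D|$ consists of $S$ and, for each $pq\in E^*$, a copy of $[0,1]$ running from $p$ to $q$. Write $\langle p,q,t\rangle$ for the point with parameter $t$ on this edge, and put $\langle p,p,t\rangle=p$. The topology is generated by two kinds of basic open neighbourhoods.

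- For $p\in S$, take $X$ adapted to $\{p\}$, put $A=[p]_X$, and let $0<\varepsilon\le\frac12$. The neighbourhood $N_\varepsilon(A)$ consists of $A$, all edges of $E^*$ with both endpoints in $A$, and the half-open segment of length $\varepsilon$ at $A$ of every edge of $E^*$ with exactly one endpoint in $A$.
- For an inner point $\langle p,q,t\rangle$ of an edge, take $X$ adapted to $\{p,q\}$, put $A=[p]_X$ and $B=[q]_X$, and let $I\subseteq(0,1)$ be an open interval containing $t$. The neighbourhood $N_I(A,B)$ consists of the points with parameter in $I$ on all edges of $E^*$ from $A$ to $B$.

This is the topology DTop of [3, Section 3] with its cases written uniformly; see also [6, Section 2]. For vertices it gives uniform stars, and for edges of $D$ it gives open intervals.

The sets $N_I(A,B)$ avoid $S$, and $N_\varepsilon(A)\cap S=A$. Hence **$S$ is closed in $|D|$, and the cells form a base of open sets for $S$.** In particular, $S$ is Hausdorff.

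## 3. Every direction comes from a ray

A *direction* is a map $f$ that assigns to each $X$ a component $f(X)$ of $D-X$, with $f(Y)\subseteq f(X)$ whenever $X\subseteq Y$.

**Lemma 2.** *For every direction $f$ of any digraph, some ray has a tail in every $f(X)$.*

*Proof.* **Step 1. There are vertices $v_0,v_1,\dots$ such that each $f(Z)$ contains $v_n$ for all large $n$.**

For $v\in f(X)$, say that $Z$ *cuts off* the pair $(X,v)$ if $v\notin f(X\cup Z)$. Such a set $Z$ is nonempty.

*Case A: some pair $(X,v)$ is cut off by each of infinitely many disjoint sets $Z_0,Z_1,\dots$.*

Put $X_n=X\cup Z_0\cup\dots\cup Z_n$ and pick any $v_n\in f(X_n)$. No vertex $w$ lies in all the sets $f(X_n)$. Otherwise, a closed walk in $f(X)$ through $v$ and $w$ would miss some $Z_n$, and $w\in f(X\cup Z_n)$ would force $v\in f(X\cup Z_n)$.

Thus, given $Z$, the set $f(X_n)$ misses $Z$ for all large $n$. It is then a component of $D-(X_n\cup Z)$, so
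$$v_n\in f(X_n)=f(X_n\cup Z)\subseteq f(Z).$$

*Case B: there is no such pair.*

For each pair $(X,v)$, take a maximal family of disjoint sets that cut it off. Its union $Y(X,v)$ is finite and meets every set that cuts off $(X,v)$. Starting from $X_0=\emptyset$, pick $v_n\in f(X_n)$ and put $X_{n+1}=X_n\cup Y(X_n,v_n)$.

Given $Z$, we have $Z\cap X_{n+1}=Z\cap X_n$ for all large $n$. Then $Z\setminus X_n$ misses $Y(X_n,v_n)$, so it does not cut off $(X_n,v_n)$. Hence
$$v_n\in f(X_n\cup Z)\subseteq f(Z).$$

**Step 2. Joining the vertices.**

Discarding finitely many terms, assume that all $v_n$ lie in $f(\emptyset)$. For $n=0,1,\dots$ choose a path $Q_n$ from $v_n$ to $v_{n+1}$, possibly trivial, that avoids as long an initial segment of the list $Q_0,\dots,Q_{n-1}$ as possible.

Fix $k$. For all large $n$, both $v_n$ and $v_{n+1}$ lie in $f(V(Q_0\cup\dots\cup Q_k))$, so by its choice $Q_n$ avoids $Q_0,\dots,Q_k$. Hence every vertex lies on only finitely many $Q_n$, and $W=Q_0Q_1\cdots$ is an infinite walk that visits each vertex finitely often.

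Given $Z$, for all large $n$ the path $Q_n$ avoids $Z$ and has both endpoints in $f(Z)$, so it lies in $f(Z)$. Thus $W$ eventually stays in $f(Z)$.

Now start at $v_0$ and leave each vertex along the edge that $W$ takes after its last visit there. These last-visit times increase strictly, so we obtain a ray with a tail in every $f(Z)$. ∎

## 4. Proof of Theorem 1

If $|D|$ is compact, so is its closed subspace $S$. For each $X$, the $X$-cells partition $S$ into nonempty open sets, so there are finitely many of them. Hence $D$ is solid.

Conversely, let $D$ be solid.

**The space $S$ is compact.** Let $\mathcal U$ be an ultrafilter on $S$. For each $X$ it contains exactly one of the finitely many $X$-cells, say $A_X$, and $A_Y\subseteq A_X$ whenever $X\subseteq Y$. If some $A_X$ is $\{x\}$ with $x\in X$, then $\mathcal U$ converges to $x$. Otherwise $X\mapsto A_X\cap V$ is a direction. The ray given by Lemma 2 is solid, and its end $\omega$ satisfies $[\omega]_X=A_X$ for every $X$. So $\mathcal U$ converges to $\omega$.

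**The space $|D|$ is compact.** Let $\Delta$ be the diagonal of $S\times S$, which is closed since $S$ is Hausdorff. Condition (1) says exactly that $(p,q)$ lies in the closure $\overline E$ of $E$ in $S\times S$. Therefore
$$K:=E^*\cup\Delta=\overline E\cup\Delta$$
is closed in $S\times S$, and hence compact. Consider the surjection
$$\pi\colon K\times[0,1]\to|D|,\qquad (p,q,t)\mapsto\langle p,q,t\rangle .$$
The preimages of the basic open sets, as subsets of $K\times[0,1]$, are
$$
\begin{aligned}
\pi^{-1}(N_\varepsilon(A))&=\{p\in A,\ q\in A\}\ \cup\ \{p\in A,\ t<\varepsilon\}\ \cup\ \{q\in A,\ t>1-\varepsilon\},\\
\pi^{-1}(N_I(A,B))&=\{p\in A,\ q\in B,\ t\in I\}.
\end{aligned}
$$
They are open because cells are open in $S$. So $\pi$ is continuous, and $|D|$ is compact. ∎

## 5. The inverse limit theorem

We recall the inverse system of [3]. A *separator* of two vertex sets $U,U'$ is a vertex set that meets all $U$–$U'$ paths or meets all $U'$–$U$ paths. A finite partition $P$ of $V$ is *admissible* if any two of its classes have a finite separator.

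The finite 1-complex $D/P$ is obtained by contracting each class, with the edges inside it, to a point. Whenever infinitely many edges run from one class to another, they are *merged* into a single edge. Let $\varphi_P\colon D\to D/P$ be the natural surjection, which preserves the parameter on uncontracted edges. If $P'$ refines $P$, then $\varphi_P$ factors through $\varphi_{P'}$. This defines the bonding maps.

Let $D$ be solid. The $X$-cells then induce an admissible partition $P_X$ of $V$. Call $X$ *fine* for an admissible partition $P$ if it contains a separator for each pair of classes, and also the endvertices of the finitely many edges that are neither contracted nor merged. For such $X$, the partition $P_X$ refines $P$. Moreover, for $(u,v)\in K\cap V^2$, the point $\varphi_P\langle u,v,t\rangle$ depends only on $[u]_X$, $[v]_X$ and $t$.

By (1), and because every cell contains a vertex, each $(p,q)\in K$ has the same pair of $X$-cells as some $(u,v)\in K\cap V^2$. Extend $\varphi_P$ to $|D|$ by
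$$\varphi_P\langle p,q,t\rangle=\varphi_P\langle u,v,t\rangle. \tag{2}$$
This is unchanged when $X$ is enlarged. It sends an end $\omega$ to the class containing $C(X,\omega)$. It sends a limit edge either to a class or, preserving the parameter, onto a merged edge. So it is well defined and is the extension used in [3]. Taking $X$ fine for two partitions at once shows that the extended maps commute with the bonding maps.

**Theorem 3** ([3, Theorem 2]). *If $D$ is solid, the maps $\varphi_P$ induce a homeomorphism $\Phi\colon|D|\to\varprojlim D/P$.*

*Proof.* Write two distinct points of $|D|$ as $\langle p,q,t\rangle$ and $\langle p',q',t'\rangle$ with $t,t'\in(0,1)$, and take $X$ adapted to $\{p,q,p',q'\}$. The map $\varphi_{P_X}$ is injective on this set, and hence on its union with the edges between its members. So $\Phi$ is injective.

For small $\varepsilon$ and $I$, the basic neighbourhoods of the two points given by this $X$ are disjoint. Indeed, they could only meet on an edge between distinct $X$-cells, and there they are confined near different parameters. So $|D|$ is Hausdorff, and $\pi$, a continuous surjection from a compact space, is a quotient map. By (2), $\varphi_P\circ\pi$ is locally a continuous function of $t$ alone. Hence each $\varphi_P$ is continuous, and so is $\Phi$.

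Let $(y_P)$ be a point of the inverse limit. The sets $\varphi_P^{-1}(y_P)$ are closed and nonempty. They have the finite intersection property, since finitely many admissible partitions have a common refinement $P_X$. By Theorem 1 they have a common point, so $\Phi$ is surjective. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. ∎

## 6. The two applications

A *tour* (a closed directed topological path in [3]) is a continuous map $\alpha\colon[0,1]\to|D|$ with $\alpha(0)=\alpha(1)$ and the following property. Each time at which $\alpha$ is at an inner point of an edge lies in an open interval, called a *traversal*, that $\alpha$ maps by an increasing homeomorphism onto the interior of that edge. An *Euler tour* traverses each edge of $E^*$ exactly once.

A *cut* is an ordered bipartition $(U,U')$ of $V$ into nonempty sets. Its *size* is the number of edges of $D$ from $U$ to $U'$. It is *finite* if its size is finite, and *balanced* if $(U',U)$ has the same size.

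**Theorem 4** ([3, Theorems 3 and 4]).

(a) *If the underlying graph of $D$ is connected, then $|D|$ has an Euler tour if and only if $D$ is locally finite and every finite cut is balanced.*

(b) *A countable solid digraph is strongly connected if and only if some tour contains all its vertices.*

Both parts follow from the same two lemmas. The second combines Hierholzer's classical splicing of closed walks with the inverse limit method of [3].

**Lemma 5.** *Let $D$ be solid and let $P=\{U,U'\}$ be admissible, so that $\varphi_P$ splits $S$ into two sides. A tour has finitely many traversals between the sides, and equally many in each direction. This number is positive if the tour meets both sides.*

*Proof.* Let $\alpha$ be the tour. During each such traversal, $\varphi_P\circ\alpha$ runs through a whole edge of $D/P$. By uniform continuity this happens finitely often. Outside these traversals, $\varphi_P\circ\alpha$ takes only the values $U$ and $U'$, so it is constant on each remaining interval. The claims follow since $\alpha$ is closed. ∎

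**Lemma 6.** *Let $D$ be solid. Let $W_0,W_1,\dots$ be a finite or infinite sequence of closed walks, each after the first meeting an earlier one, with every vertex on only finitely many of them. Then some tour contains all their vertices and traverses each edge of $E^*$ exactly as often as they do in total.*

*Proof.* Let $\alpha_0$ parametrise $W_0$, pausing for a nondegenerate interval at each visit to a vertex. Obtain $\alpha_n$ from $\alpha_{n-1}$ by running through $W_n$, again with pauses, during one pause at a vertex of $W_n$. For a finite sequence we are done.

Otherwise, fix an admissible $P$ and a set $X$ that is fine for it. All but finitely many $W_n$ miss $X$, and each of these lies in one class of $P$. Hence $\varphi_P\circ\alpha_n$ is eventually independent of $n$. These eventual maps are compatible, so by Theorem 3 they are the maps $\varphi_P\circ\alpha$ for a continuous $\alpha\colon[0,1]\to|D|$.

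Later steps never change $\alpha_n$ on its traversals or at the endpoints of its pauses, so $\alpha$ agrees with $\alpha_n$ there. In particular, $\alpha$ is closed and contains all vertices of the walks. At a time $s$ outside all these traversals, each $\varphi_P(\alpha(s))$ is a vertex of $D/P$. Then $\alpha(s)\in S$, because an inner point of an edge is mapped to an inner point by a suitable $\varphi_{P_X}$. ∎

*Proof of Theorem 4.* We may assume that $|V|>1$.

(a) Suppose that there is an Euler tour. Its image is compact and contains $V$. It is closed, since the proof above that $|D|$ is Hausdorff did not use solidity. So it contains $\overline V=S$. Thus $S$ is compact, and $D$ is solid as in Section 4.

Lemma 5 applied to $\{\{v\},V\setminus\{v\}\}$ shows that $D$ is locally finite. Any finite cut is admissible, as the tails of its edges form a finite separator. By Lemma 5, finitely many edges of $E^*$ run between its sides, equally many in each direction. None is a limit edge, since the quotient has no merged edge. So the cut is balanced.

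Conversely, suppose that $D$ is locally finite, hence countable, and that every finite cut is balanced. We use the classical greedy cycle decomposition (compare [7]). Every edge $uv$ lies on a cycle, since otherwise the vertices reachable from $v$ form the first side of an unbalanced cut of size zero. Deleting the edges of a cycle keeps all finite cuts balanced. So by enumerating $E$ and repeatedly removing a cycle through the first remaining edge, we partition $E$ into cycles. Each vertex lies on finitely many of them. By connectedness we can list them so that each after the first meets an earlier one.

For any $X$, an edge of $D$ between distinct $X$-cells lies on one of the finitely many listed cycles that meet $X$. So there are finitely many such edges. By connectedness there are finitely many $X$-cells, and $D$ is solid. Moreover, no $D/P_X$ has a merged edge, so $D$ has no limit edge. Lemma 6 now gives an Euler tour.

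(b) If $D$ is not strongly connected, it has a cut $(U,U')$ of size zero. The partition $\{U,U'\}$ is admissible, and no edge of $E^*$ runs from the first side to the second. By Lemma 5, no tour meets both sides.

If $D$ is strongly connected, enumerate its vertices as $v_0,v_1,\dots$ and put $X_n=\{v_i:i<n\}$. Let $C_n$ be the component of $D-X_n$ containing $v_n$. Choose a closed walk $W_n$ in $C_n$ that visits $v_n$, each of the finitely many components of $D[C_n]-v_n$, and, if $n>0$, a vertex of an earlier walk. The last requirement can be met because, by induction, the earlier walks together meet every component of $D-X_n$. Since $W_n$ misses $X_n$, Lemma 6 applies and gives the required tour. ∎
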